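\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\mA}{\bm{A}}
\newcommand{\mB}{\bm{B}}
\newcommand{\mD}{\bm{D}}
\newcommand{\mF}{\bm{F}}
\newcommand{\mT}{\bm{T}}
\newcommand{\vd}{\bm{d}}
\newcommand{\vt}{\bm{t}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vchi}{\bm{\chi}}
\newcommand{\ones}{\bm{1}}
\newcommand{\dd}{\mathsf{d}}
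\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}

\title{Oblivious Routing for Monotone Norms:\\ a Converse to the Englert--R\"acke Theorem\\ and the Complexity of Optimal Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which monotone norms admit polylogarithmically competitive oblivious routing. Englert and R\"acke showed that every $\ell_p$-norm does, and we prove the converse. For every monotone norm, the worst-case competitive ratio on undirected networks is polynomially equivalent, up to logarithmic factors, to the distance from the norm to the weighted $\ell_p$-norms. With $m$ edges, the worst ratio is $\widetilde\Theta(\sqrt m)$ for monotone norms and $\widetilde\Theta(m^{1/4})$ for symmetric norms.

We also settle the complexity of computing an \emph{optimal} $\ell_p$-oblivious routing in directed networks, for every $1<p<\infty$. When the routing must serve all load functions at once, as in Englert--R\"acke, we give a polynomial-time algorithm. When the load is just the total flow, the problem is NP-hard to approximate within any constant, even for $p=2$. For a monotone norm given by an oracle, polynomially many queries cannot beat a factor $\widetilde\Omega(\sqrt m)$. In particular, the polynomial running time stated for arbitrary monotone norms in [Objois--Vladu '25] cannot be attained.
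\end{abstract}

\section{Introduction}

An oblivious routing fixes one unit flow for each pair of vertices of a network before any demand is known. We store the loads of these flows as the columns of a non-negative matrix $\mA$, so that a demand vector $\vd$ creates the load vector $\mA\vd\in\rr^m$. Given a monotone norm $N$ on $\rr^m$, the quality of the routing is its competitive ratio
\begin{equation*}
\CR_N(\mA)=\sup_{\vd}\frac{N(\mA\vd)}{\opt(\vd)},
\end{equation*}
where $\opt(\vd)$ is the least cost of a flow chosen after seeing $\vd$.

In undirected networks, the ratio $O(\log n)$ is achievable for $N=\ell_\infty$ \cite{Rac08}, and Englert and R\"acke \cite{ER09} obtained it for every $\ell_p$-norm. Their result holds in the model of \cite{GHR06}, where the traffic has several types and the load of an edge is a monotone norm of the amounts it carries. The routing does not need to know this \emph{load function}. Bhaskara and Vijayaraghavan \cite{BV11} made the construction efficient by approximating $p$-norms of non-negative matrices, and Objois and Vladu \cite{OV25} showed how to approximate these norms in nearly-linear time.

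A given network may admit a much better ratio than $\log n$, and a directed network may admit only a polynomial one. It is therefore natural to ask for the best routing of the network at hand. For $\ell_\infty$ this is a linear program \cite{ACFKR03,AC03}. Objois and Vladu \cite{OV25} consider the same task for an arbitrary monotone norm. This paper answers two questions: which monotone norms admit good oblivious routings, and when can an optimal routing be computed?

\subsection{Our Contributions}

Let $\rho(N)$ be the best competitive ratio that can be guaranteed for $N$ on all undirected capacitated networks with $m$ edges. Let $\dd(N)$ be the multiplicative distance from $N$ to the weighted $\ell_p$-norms, over all weights and all $p\in[1,\infty]$. The theorem of Englert and R\"acke gives $\rho(N)=O(\dd(N)\log m)$. We show that being close to $\ell_p$ is the only possible reason for $\rho(N)$ to be small.

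\begin{theorem}[Informal version of Theorem~\ref{thm:characterization} and Corollary~\ref{cor:worst}]
\label{thm:intro1}
Every monotone norm $N$ on $\rr^m$ satisfies
\begin{equation*}
\Omega\bigl((\dd(N)/\log m)^{1/6}\bigr)\le\rho(N)\le O(\dd(N)\log m).
\end{equation*}
For symmetric norms, $1/6$ can be replaced by $1/2$. The largest value of $\rho(N)$ is $\widetilde\Theta(\sqrt m)$ over monotone norms and $\widetilde\Theta(m^{1/4})$ over symmetric norms.\footnote{Tildes hide factors polylogarithmic in $m$.}
\end{theorem}

For instance, the sum of the $k$ largest loads has $\rho\ge\sqrt k/2$ as soon as $m\ge k^2+k$. We next compute the optimal routing for the norms singled out by Theorem~\ref{thm:intro1}, in the model of \cite{ER09,BV11}. This extends the result of \cite{ACFKR03} from $p=\infty$ to all $p$.

\begin{theorem}[Informal version of Theorem~\ref{thm:algorithm}]
\label{thm:intro2}
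In any directed or undirected network, a $(1+\epsilon)$-optimal $\ell_p$-oblivious routing for an unknown load function can be computed in time polynomial in the input size and $\log(1/\epsilon)$.
\end{theorem}

One could expect the task to become easier when the load function is known, or when there is only one type of traffic. The opposite is true.

\begin{theorem}[Informal version of Theorems~\ref{thm:hardness} and~\ref{thm:oracle}]
\label{thm:intro3}
With one type of traffic and any fixed $1<p<\infty$, it is NP-hard to approximate the optimal $\ell_p$-oblivious routing of a directed acyclic network within any constant factor. For a monotone norm given by an oracle, every algorithm making polynomially many queries loses a factor $\Omega(\sqrt m/\log m)$, even on an undirected network.
\end{theorem}

Theorem~2 of the arXiv version of \cite{OV25} states that an optimal routing for any known monotone norm can be found in time $\widetilde O(n^6m^3)$. By Theorem~\ref{thm:intro3}, this is impossible with oracle access to the norm. It is also impossible for explicit weighted $\ell_2$-norms unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The cutting-plane method of \cite{OV25} needs to separate over the convex set called $\mathcal Y$ there, and the stated running time omits this step. Their algorithm for matrix norms is not affected.

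We do not determine the best exponent in the first bound of Theorem~\ref{thm:intro1}. We also leave open whether the NP-hardness persists in undirected networks.

\subsection{Our Techniques}

Suppose that a non-negative matrix $\mT$ maps the load of every $s$--$t$ path to an upper bound on the load that $\mA$ uses for $(s,t)$. Then the competitive ratio of $\mA$ is at most the operator norm of $\mT$. We show that for $\ell_p$ and an unknown load function, the best such bound is exact (Lemma~\ref{lem:duality}). The adversary assigns one type of traffic to each edge, and so attacks all edges simultaneously. Linear programming duality handles one edge, and the concavity of $\vu\mapsto\norm{\mT\vu^{1/p}}_p$ yields a single matrix for all attacks. Theorem~\ref{thm:intro2} then reduces to minimizing the $p$-norm of a non-negative matrix over a polytope.

For Theorem~\ref{thm:intro1}, we use capacities to realize any non-negative vector as the load of a path. We then give many pairs a choice between two paths. If a good routing exists, all families of $t$ disjoint unit vectors must have sums of comparable norm (Lemma~\ref{lem:families}). This common value is approximately multiplicative in $t$, so it is close to $t^{1/p}$ for some $p$.

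With one type of traffic, the adversary must attack all edges with the same demand. We use this consistency requirement to encode a two-prover game. Each pair has a cheap path, but these paths overlap across many copies of the instance, so a good routing must avoid them in some copy. It then has to choose between two expensive options, and the better one depends on the value of the game.

\subsection{Related Works}

For tree-based and electrical routings, the competitive ratio is known to be the norm of an explicit non-negative matrix \cite{ER09,FKGS24}. A single electrical routing already achieves $O(\log n)$ for each $\ell_p$-norm \cite{GHRS26}. Lemma~\ref{lem:duality} applies to arbitrary routings, including directed ones, and for $p=\infty$ it is the duality of Applegate and Cohen \cite{AC03}. It is a version for flows of Pisier's extension theorem for regular operators on subspaces of $L_p$ \cite{Pis94}.

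It is known that congestion and path length can conflict in oblivious routing; see \cite{GHZ21}. Our two-path network turns such a conflict into a lower bound for one fixed norm. The passage from Lemma~\ref{lem:families} to an $\ell_p$-norm is a finite, quantitative form of Zippin's argument for perfectly homogeneous bases \cite{Zip66}. Theorem~\ref{thm:intro1} parallels the characterization of $\ell_p$ and $c_0$ by complemented block bases due to Lindenstrauss and Tzafriri \cite{LT71}.

Our NP-hardness proof uses the PCP theorem \cite{AS98,ALMSS98} and parallel repetition \cite{Raz98}. We make the game expanding by adding trivial constraints, a device also used in \cite{DS14}. The oracle lower bound hides a random set, as is done for submodular functions in \cite{GHIM09}.

\section{Preliminaries}

\subsection{Notations}

Vectors and matrices are written in bold, and inequalities and powers apply to them entrywise. Row $e$ and column $k$ of $\mF$ are $\mF_e$ and $\mF_{\bullet,k}$. We write $\vw\circ\vx$ for the entrywise product, $\ones_S$ for the indicator vector of $S$, and $\Delta_m$ for the probability simplex in $\rr^m$. Vectors are \emph{disjoint} if their supports are pairwise disjoint. We assume $m\ge2$, and set $H_m=\sum_{k\le m}1/k$.

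A norm $N$ is \emph{monotone} if $|\vx|\le|\vy|$ implies $N(\vx)\le N(\vy)$. It is \emph{symmetric} if it is also invariant under permutations of the coordinates. The operator norm of $\mT$ for $N$ is $\norm{\mT}_{N\to N}$, and a subscript $p$ stands for $N=\ell_p$. We let $\dd(N)$ be the infimum of the numbers $d$ for which there are $p\in[1,\infty]$ and a positive vector $\vw$ with
\begin{equation*}
\norm{\vw\circ\vx}_p\le N(\vx)\le d\norm{\vw\circ\vx}_p\qquad\text{for all }\vx\in\rr^m.
\end{equation*}

\subsection{Multicommodity Flows}

A \emph{network} is a directed or undirected multigraph with $n$ vertices, edge set $\{1,\dots,m\}$ and capacities $c_e>0$. Paths are simple. A \emph{pair} is a couple $(s,t)$ of distinct vertices with a path from $s$ to $t$. The load of a path $P$ is the vector $\vchi_P$ equal to $1/c_e$ for $e\in P$ and to $0$ elsewhere. A \emph{routing} is a matrix $\mA$ with one column for each pair, where $\mA_{\bullet,st}$ is a convex combination of the loads of $s$--$t$ paths.

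A demand with $K$ types is a nonzero matrix $\mD\ge0$ with one row for each pair and $K$ columns. A flow for $\mD$ is a matrix $\mF\in\rr^{m\times K}$ with $\mF_{\bullet,k}=\mB^{(k)}\mD_{\bullet,k}$ for some routings $\mB^{(1)},\dots,\mB^{(K)}$. Thus different types may use different paths. For a monotone norm $l$ on $\rr^K$, called the load function, we set
\begin{equation*}
\cost(\mF)=N\bigl(l(\mF_1),\dots,l(\mF_m)\bigr),
\end{equation*}
and $\opt(\mD)$ is the least cost of a flow for $\mD$.

\begin{definition}
The ratio $\CR^*_N(\mA)$ is the supremum of $\cost(\mA\mD)/\opt(\mD)$ over all $K$, $l$ and $\mD$. The ratio $\CR_N(\mA)$ is the same supremum restricted to $K=1$. We define $\rho(N)$ and $\rho^*(N)$ as the suprema of $\min_{\mA}\CR_N(\mA)$ and $\min_{\mA}\CR_N^*(\mA)$ over all undirected networks with edge set $\{1,\dots,m\}$.
\end{definition}

The minima exist by compactness, and $1\le\CR_N(\mA)\le\CR_N^*(\mA)$. Rescaling the coordinates of $N$ amounts to changing the capacities, so it does not affect $\rho(N)$, $\rho^*(N)$ or $\dd(N)$.

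\subsection{Convex Optimization}

We use the minimax theorem for continuous convex--concave functions on compact convex sets, together with the following fact. A proof appears in \cite{OV25}.

\begin{theorem}[Remark 3.4 from \cite{Ste05}]
\label{thm:concave}
For $\mT\ge0$ and $1\le p<\infty$, the function $\vu\mapsto\norm{\mT\vu^{1/p}}_p$ is concave on $\Delta_m$.
\end{theorem}

The maximum of this function is $\norm{\mT}_{p\to p}$. It can therefore be computed to error $\delta$ in time polynomial in the input size and $\log(1/\delta)$; see \cite{PS26} for a fast algorithm.

\section{Computing an Optimal Routing for an Unknown Load Function}
\label{sec:algorithm}

\subsection{The Competitive Ratio as a Matrix Norm}

\begin{definition}
A matrix $\mT\in\rr^{m\times m}_{\ge0}$ \emph{dominates} a routing $\mA$ if $\mA_{\bullet,st}\le\mT\vchi_P$ for every pair $(s,t)$ and every $s$--$t$ path $P$.
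\end{definition}

Since $\mA_{e,st}\le1/c_e$, an entry $\mT_{e,f}\ge c_f/c_e$ already satisfies the constraint in row $e$ for all paths through $f$. We may therefore truncate a dominating matrix so that it lies in the box
\begin{equation*}
\mathcal B=\{\mT:0\le\mT_{e,f}\le2c_f/c_e\text{ for all }e,f\}.
\end{equation*}

\begin{lemma}
\label{lem:domination}
If $\mT$ dominates $\mA$, then $\CR_N^*(\mA)\le\norm{\mT}_{N\to N}$ for every monotone norm $N$.
\end{lemma}

\begin{proof}
Averaging over paths gives $\mA\le\mT\mB$ for every routing $\mB$. Hence $\mA\mD\le\mT\mF$ for every flow $\mF$ for $\mD$. By monotonicity and the triangle inequality, $l((\mA\mD)_e)\le\sum_f\mT_{e,f}\,l(\mF_f)$ for each edge $e$. Applying $N$ gives $\cost(\mA\mD)\le\norm{\mT}_{N\to N}\cost(\mF)$.
\end{proof}

\begin{lemma}
\label{lem:duality}
For every routing $\mA$ and every $p\in[1,\infty]$,
\begin{equation*}
\CR_p^*(\mA)=\min\{\norm{\mT}_{p\to p}:\mT\text{ dominates }\mA\}.
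\end{equation*}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:domination} gives one inequality. For the other, let $\mathcal T_{\mA}$ be the polytope of matrices in $\mathcal B$ that dominate $\mA$, and write $st(P)$ for the pair joined by $P$. Fix a nonzero $\vz\ge0$. For each edge $e$, linear programming duality gives
\begin{align*}
\bm{\Phi}(\vz)_e&:=\min\bigl\{\langle\vt,\vz\rangle:\vt\ge0,\ \langle\vt,\vchi_P\rangle\ge\mA_{e,st(P)}\text{ for all }P\bigr\}\\
&\phantom{:}=\max\Bigl\{\sum_Px_P\mA_{e,st(P)}:x_P\ge0,\ \sum_Px_P\vchi_P\le\vz\Bigr\}.
\end{align*}
The truncated minimizers are the rows of a matrix $\mT\in\mathcal T_{\mA}$ with $\mT\vz=\bm\Phi(\vz)$.

Take $K=m$ types and the load function $l=\norm{\cdot}_\infty$. Let the demand of type $e$ be the one routed by the maximizer for $e$. Each type can be routed with load at most $\vz$, so $\opt(\mD)\le\norm{\vz}_p$. Under $\mA$, type $e$ puts load $\bm\Phi(\vz)_e$ on edge $e$. Therefore
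\begin{equation*}
\CR_p^*(\mA)\norm{\vz}_p\ge\norm{\bm\Phi(\vz)}_p\ge\min_{\mT\in\mathcal T_{\mA}}\norm{\mT\vz}_p.
\end{equation*}
For $p=\infty$ we conclude by taking $\vz=\ones$. For $p<\infty$, the function $\norm{\mT\vu^{1/p}}_p$ is convex in $\mT$, and it is concave in $\vu$ by Theorem~\ref{thm:concave}. Thus
\begin{equation*}
\CR_p^*(\mA)\ge\max_{\vu\in\Delta_m}\min_{\mT\in\mathcal T_{\mA}}\norm{\mT\vu^{1/p}}_p=\min_{\mT\in\mathcal T_{\mA}}\max_{\vu\in\Delta_m}\norm{\mT\vu^{1/p}}_p=\min_{\mT\in\mathcal T_{\mA}}\norm{\mT}_{p\to p}.\qedhere
\end{equation*}
\end{proof}

\subsection{A Polynomial-Time Algorithm}

Let $\mathcal T$ be the set of matrices in $\mathcal B$ that dominate some routing. Domination is linear in $(\mA,\mT)$, so $\mathcal T$ is a polytope. By Lemma~\ref{lem:duality},
\begin{equation}
\label{eq:program}
\min_{\mA}\CR_p^*(\mA)=\min_{\mT\in\mathcal T}\norm{\mT}_{p\to p}.
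\end{equation}

\begin{algorithm}[H]
\caption{Optimal $\ell_p$-oblivious routing for an unknown load function}
\label{alg:routing}
\begin{algorithmic}
\Require A network, $p\in[1,\infty]$ and $\epsilon>0$.
\Ensure A routing $\mA$ that minimizes $\CR_p^*$ up to a factor $1+\epsilon$.
\State Find $\mT$ that dominates some routing, with $\norm{\mT}_{p\to p}$ within $\epsilon$ of \eqref{eq:program}.
\For{each edge $e$}
\State Compute all distances $\dist_e(s,t)$ when each edge $f$ has length $\mT_{e,f}/c_f$.
\EndFor
\For{each pair $(s,t)$}
\State Find an acyclic unit $s$--$t$ flow with at most $c_e\dist_e(s,t)$ on each edge $e$.
\State Set $\mA_{\bullet,st}$ to the load of this flow.
\EndFor
\State \textbf{return} $\mA$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:algorithm}
Fix a rational $p\ge1$, or $p=\infty$. Given a directed or undirected network with rational capacities and $0<\epsilon<1$, Algorithm~\ref{alg:routing} returns a routing $\mA$ with
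\begin{equation*}
\CR_p^*(\mA)\le(1+\epsilon)\min_{\mB}\CR_p^*(\mB)
\end{equation*}
in time polynomial in the input size and $\log(1/\epsilon)$.
\end{theorem}

\begin{proof}
A matrix $\mT\ge0$ dominates $\mA$ exactly when $\mA_{e,st}\le\dist_e(s,t)$ for all $e,s,t$. So the two loops, which are shortest-path and maximum-flow computations, succeed exactly when $\mT$ dominates some routing. They also give a membership oracle for $\mathcal T$. Correctness follows from Lemma~\ref{lem:domination} and \eqref{eq:program}, since the optimum is at least $1$.

It remains to implement the first step. The polytope $\mathcal T$ lies in $\mathcal B$ and contains the box $\{c_f/c_e\le\mT_{e,f}\le2c_f/c_e\}$. We thus know an inner ball and an outer ball of polynomial bit size. The function $\mT\mapsto\norm{\,|\mT|\,}_{p\to p}$ is convex, is $m$-Lipschitz for the Frobenius norm, and can be evaluated in polynomial time. The ellipsoid method for convex minimization with a membership oracle \cite[Theorem 4.3.13]{GLS88} therefore applies. In time polynomial in the input size and $\log(1/\delta)$, it finds $\mT'$ within distance $\delta$ of $\mathcal T$ whose value exceeds the minimum by at most $\delta$.

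Add $\delta$ to each entry of $|\mT'|$. The resulting matrix is entrywise at least some member of $\mathcal T$, so it dominates a routing. Its norm exceeds the minimum by at most $(m+1)\delta$, and we take $\delta=\epsilon/(m+1)$.
\end{proof}

In undirected networks, the value of \eqref{eq:program} is bounded by the following theorem. We recall its proof in Appendix~\ref{app:er}, in order to cover capacities and parallel edges.

\begin{theorem}[Englert and R\"acke \cite{ER09}]
\label{thm:er}
Uniformly in $p\in[1,\infty]$, we have $\rho^*(\ell_p)=O(\log m)$.
\end{theorem}

\section{Characterizing the Norms That Admit Good Routings}
\label{sec:characterization}

\begin{theorem}
\label{thm:characterization}
Every monotone norm $N$ on $\rr^m$ satisfies
\begin{equation*}
\rho(N)\le\rho^*(N)=O(\dd(N)\log m)\qquad\text{and}\qquad\dd(N)\le2^{14}\rho(N)^6H_m.
\end{equation*}
If $N$ is symmetric, then $\dd(N)\le4H_m\min\{16\rho(N)^2,\,m^{1/4}\}$.
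\end{theorem}

The first bound is Theorem~\ref{thm:er} applied to the capacities $c_e/\vw_e$, where $\vw$ and $p$ come from the definition of $\dd(N)$. In particular, $\rho:=\rho(N)$ is finite. We now prove the bounds on $\dd(N)$. In this section, a \emph{unit vector} is a vector $\vu\ge0$ with $N(\vu)=1$.

\subsection{From Routings to Disjoint Vectors}

\begin{lemma}
\label{lem:gadget}
Let $\vu_1,\dots,\vu_t,\vv_1,\dots,\vv_t$ be $2t$ disjoint non-negative vectors with $N(\vu_i)\le1$ and $N(\vv_i)=1$. Then $N(\sum_i\vu_i)\le4\rho^2N(\sum_i\vv_i)$.
\end{lemma}

\begin{proof}
By monotonicity, we may discard the indices with $\vu_i=0$ and scale the other $\vu_i$ up to unit vectors. Take vertices $s_0,\dots,s_t$, and join $s_{i-1}$ to $s_i$ by two undirected paths with new internal vertices. The edges of the first path are the coordinates in the support of $\vu_i$, with capacities chosen so that its load is $\vu_i$. The second path is built in the same way, with load $2\rho\vv_i$. Unused coordinates become pendant edges. These two paths are the only paths from $s_{i-1}$ to $s_i$.

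Let $\mA$ be a routing with $\CR_N(\mA)\le\rho$, and let $\theta_i$ be the weight it gives to the first path for $(s_{i-1},s_i)$. One unit of demand on this pair has optimum at most $1$, and costs at least $2\rho(1-\theta_i)$ under $\mA$. Hence $\theta_i\ge1/2$ for all $i$.

Now put one unit of demand on each of the $t$ pairs. The routing $\mA$ pays at least $\frac12N(\sum_i\vu_i)$, while the second paths cost $2\rho N(\sum_i\vv_i)$. The ratio of these two quantities is at most $\rho$.
\end{proof}

We next allow the two families to overlap. Set $\Gamma=16\rho^2$.

\begin{lemma}
\label{lem:families}
Let $t$ be a power of two. If $\vu_1,\dots,\vu_t$ are disjoint unit vectors, and so are $\vv_1,\dots,\vv_t$, then $N(\sum_i\vu_i)\le\Gamma N(\sum_i\vv_i)$.
\end{lemma}

\begin{proof}
The case $t=1$ is trivial. Otherwise, let $I$ be the union of the supports of $\vv_1,\dots,\vv_{t/2}$, and let $J$ be its complement. Cut each $\vu_i$ into its restrictions to $I$ and to $J$. Group the $2t$ pieces into four groups of $t/2$ pieces, so that each group is supported in $I$ or in $J$. Each group is disjoint from one half of the vectors $\vv_i$. By Lemma~\ref{lem:gadget}, its sum has norm at most $4\rho^2N(\sum_i\vv_i)$. We add the four bounds.
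\end{proof}

\subsection{From Disjoint Vectors to an \texorpdfstring{$\ell_p$}{Lp}-Norm}

We need two elementary lemmas, proved in Appendix~\ref{app:characterization}. The first finds the exponent. The second, which is standard, passes from indicator vectors to all vectors.

\begin{lemma}
\label{lem:line}
Let $f:\{0,\dots,L\}\to\rr$ satisfy $0\le f(j+1)-f(j)\le1$. Suppose that the increments of $f$ over any two intervals of the same length differ by at most $\omega$. Then there is $\theta\in[0,1]$ such that $g(j)=f(j)-\theta j$ satisfies $\max g-\min g\le\min\{\omega,L/4\}$.
\end{lemma}

\begin{lemma}
\label{lem:flat}
If $\alpha|S|^{1/p}\le N(\ones_S)\le\beta|S|^{1/p}$ for all nonempty $S$, then for all $\vx$,
\begin{equation*}
\alpha H_m^{-1/p}\norm{\vx}_p\le N(\vx)\le\beta H_m^{1-1/p}\norm{\vx}_p.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}]
Rescale the coordinates so that $N(\ones_{\{e\}})=1$ for all $e$. A symmetric norm remains symmetric. For $0\le j\le L=\lfloor\log_2m\rfloor$, let $\varphi(j)$ be the maximum of $N(\ones_S)$ over $|S|=2^j$. Let $\psi(j)$ be the supremum of the norms of sums of $2^j$ disjoint unit vectors. Set $\kappa=1$ if $N$ is symmetric, and $\kappa=\Gamma$ otherwise. By symmetry or by Lemma~\ref{lem:families},
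\begin{equation}
\label{eq:blocks}
\varphi(j)/\kappa\le N(\ones_S)\le\varphi(j)\qquad\text{whenever }|S|=2^j.
\end{equation}

Split a set of size $2^{j+k}$ into $2^k$ blocks of size $2^j$. By Lemma~\ref{lem:families}, the sum of the normalized indicators of the blocks has norm between $\psi(k)/\Gamma$ and $\psi(k)$. With \eqref{eq:blocks} and monotonicity, this gives
\begin{equation*}
\frac{\psi(k)}{\kappa\Gamma}\le\frac{\varphi(j+k)}{\varphi(j)}\le\psi(k)\qquad\text{for }j+k\le L.
\end{equation*}
We also have $\varphi(j)\le\varphi(j+1)\le2\varphi(j)$. Thus Lemma~\ref{lem:line} applies to $f=\log_2\varphi$ with $\omega=\log_2(\kappa\Gamma)$. It gives $\theta\in[0,1]$ and $a>0$ such that
\begin{equation*}
a\,2^{\theta j}\le\varphi(j)\le Ma\,2^{\theta j},\qquad\text{where }M=\min\{\kappa\Gamma,m^{1/4}\}.
\end{equation*}

A set $S$ with $2^j\le|S|<2^{j+1}$ contains one set of size $2^j$ and is covered by two such sets. Hence
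\begin{equation}
\label{eq:flat}
\frac{a}{2\kappa}|S|^\theta\le N(\ones_S)\le2Ma|S|^\theta.
\end{equation}
Lemma~\ref{lem:flat} with $p=1/\theta$ yields $\dd(N)\le4\kappa MH_m$. This is at most $4\Gamma^3H_m=2^{14}\rho^6H_m$ in general, and it equals $4H_m\min\{\Gamma,m^{1/4}\}$ for symmetric norms.
\end{proof}

\begin{corollary}
\label{cor:worst}
Over monotone norms on $\rr^m$, the supremum of $\rho(N)$ is between $\Omega(\sqrt m)$ and $O(\sqrt m\log m)$. Over symmetric norms, it is between $\Omega(m^{1/4})$ and $O(m^{1/4}\log^2m)$. The same bounds hold for $\rho^*(N)$.
\end{corollary}

\begin{proof}
By John's theorem, the unit ball of $N$ lies in $\sqrt m$ times its inscribed ellipsoid of maximum volume. This ellipsoid is unique, so it is invariant under sign changes and therefore axis-parallel. Hence $\dd(N)\le\sqrt m$. Both upper bounds now follow from Theorem~\ref{thm:characterization}.

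For the lower bounds we use Lemma~\ref{lem:gadget}. Let $I$ be a set of $t=\lfloor m/2\rfloor$ coordinates, let $J$ be its complement, and take $N(\vx)=\max\{\norm{\vx_I}_1,\norm{\vx_J}_\infty\}$. Coordinate vectors $\vu_i$ in $I$ and $\vv_i$ in $J$ give $t\le4\rho^2$.

Next, let $N$ be the sum of the $k$ largest absolute values, where $k^2+k\le m$. Take $k$ coordinate vectors $\vu_i$ and $k$ vectors $\vv_i=\ones_{S_i}/k$ with $|S_i|=k$, all disjoint. Their sums have norms $k$ and $1$, so $k\le4\rho^2$. We choose $k=\lfloor\sqrt{m/2}\rfloor$.
\end{proof}

The characterization is also algorithmic. Whenever a norm admits polylogarithmic routings on all undirected networks, we can find such routings while knowing very little about it.

\begin{corollary}
Given an undirected network and $m+1$ evaluations of a monotone norm $N$, one can compute in polynomial time a routing $\mA$ with $\CR_N^*(\mA)=O(\rho(N)^{12}\log^2m)$.
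\end{corollary}

\begin{proof}
We use $m$ evaluations to normalize the coordinate vectors, and absorb the scaling into the capacities. The last evaluation gives $\hat\theta\in[0,1]$ with $N(\ones)=m^{\hat\theta}$. Applying \eqref{eq:flat} to a singleton and to the full set shows that $m^{|\theta-\hat\theta|}=O(\rho^6)$. The distance between $\ell_{1/\theta}$ and $\ell_{1/\hat\theta}$ is at most $m^{|\theta-\hat\theta|}$, so $N$ is within $O(\rho^{12}\log m)$ of a multiple of $\ell_{1/\hat\theta}$. Rounding $\hat\theta$ to a multiple of $1/\lceil\log_2m\rceil$ loses a constant factor. The exponent $p=1/\hat\theta$ is then $\infty$ or $O(\log m)$, and the proof of Theorem~\ref{thm:algorithm} applies unchanged. We run Algorithm~\ref{alg:routing} and use Theorem~\ref{thm:er}.
\end{proof}

\section{Hardness of Optimal Routing for a Known Cost Function}
\label{sec:hardness}

In this section there is one type of traffic.

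\begin{theorem}
\label{thm:hardness}
Fix a rational $1<p<\infty$ and a constant $C\ge1$. In directed acyclic networks, it is NP-hard to approximate $\min_{\mB}\CR_p(\mB)$ within a factor $C$. It is also NP-hard to find a routing $\mA$ with $\CR_p(\mA)\le C\min_{\mB}\CR_p(\mB)$.
\end{theorem}

The range of $p$ is exact: shortest paths are optimal for $p=1$, and $p=\infty$ is solved in \cite{ACFKR03}.

\subsection{From Games to Networks}

A \emph{projection game} has a distribution $\mu$ on pairs of questions $(v,u)\in\mathcal V\times\mathcal U$. For each pair in its support, a map $\pi_{vu}$ sends answers to $v$ to answers to $u$. The value of the game is the largest probability that $\pi_{vu}(a(v))=b(u)$, over all choices of answers $a(\cdot)$ and $b(\cdot)$. We write $\mu(v)$ and $\mu(u)$ for the marginals, which we take to be positive, and $\mu_0$ for the smallest of them. For weights $x_{v,a}\ge0$, define
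\begin{equation}
\label{eq:zy}
z(v)=\sum_ax_{v,a},\qquad Y(u,b)=\sum_v\mu(v\mid u)\sum_{a:\,\pi_{vu}(a)=b}x_{v,a}.
\end{equation}
We prove the following lemma in Appendix~\ref{app:game}.

\begin{lemma}
\label{lem:game}
Fix $1<p<\infty$ and $0<\gamma<1$. Given a projection game for which $1/\mu_0$ is polynomial in its size, it is NP-hard to distinguish between the following cases.
\begin{enumerate}
\item[\textup{Yes:}] The game has value $1$.
\item[\textup{No:}] All weights $x_{v,a}\ge0$ satisfy $\E_u\sum_bY(u,b)^p\le\gamma^{2p}\,\E_vz(v)^p$.
\end{enumerate}
\end{lemma}

\paragraph{The network.}
We call a couple $j=(v,a)$ a \emph{job} and a couple $(u,b)$ a \emph{machine}. Let $n_0$ be the total number of jobs and machines, and set
\begin{equation*}
B=\frac{n_0}{\gamma\mu_0},\qquad W=\frac{B+4}{\gamma^2},\qquad R=\left\lceil(W^2/\mu_0)^{p/(p-1)}\right\rceil.
\end{equation*}
The network has $R|\mathcal V|$ copies of the game, indexed by $r$. Each job $j$ has a source $s_{j,r}$ and a sink $t_{j,r}$ in copy $r$, and we call $(s_{j,r},t_{j,r})$ a \emph{job pair}. There are four kinds of \emph{costly} edges.
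\begin{center}
\begin{tabular}{lll}
\hline
Edge & One for each & Capacity\\
\hline
private edge & job $(v,a)$ and copy $r$ & $\mu(v)^{1-1/p}/\gamma$\\
machine edge & machine $(u,b)$ and copy $r$ & $\mu(u)^{1-1/p}$\\
question edge & question $v\in\mathcal V$ and copy $r$ & $W\mu(v)^{1-1/p}$\\
shared edge & job $j$ & $W$\\
\hline
\end{tabular}
\end{center}
The private edge goes from $s_{j,r}$ to $t_{j,r}$. Every other costly edge has two endpoints of its own. For $j=(v,a)$, we add \emph{free} edges to form the following paths from $s_{j,r}$ to $t_{j,r}$:
\begin{itemize}
\item for each $u$ with $\mu(v,u)>0$, a path through the machine edge of $(u,\pi_{vu}(a))$ in copy $r$;
\item the \emph{cheap path}, through the question edge of $v$ in copy $r$ and then the shared edge of $j$.
\end{itemize}
Finally, we add a free edge from each source to each sink with which it does not form a job pair. Free edges have capacity $3mc_{\max}$, where $c_{\max}$ is the largest capacity of a costly edge.

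The network is acyclic and has polynomial size. The paths of a job pair are its private edge and the paths listed above. Every pair that does not consist of a source and a sink has a unique path.

Suppose that a flow sends a total amount $X$ along paths that contain a costly edge. Its load on the costly edges then has $\ell_p$-norm at least $X/(mc_{\max})$. A path has at most three free edges, so however this amount is routed, its load on the free edges has norm at most $X/(mc_{\max})$. In particular, free edges at most double the cost of a flow between job pairs.

\paragraph{Upper bounds.}
We consider two routings. The \emph{private routing} sends every job pair on its private edge. The \emph{machine routing} sends a fraction $\mu(u\mid v)$ of job $(v,a)$ through the machine $(u,\pi_{vu}(a))$ of its copy. Both use the direct free edge for all other source--sink pairs.

\begin{claim}
\label{claim:upper}
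The private routing has ratio at most $2\gamma W$. In the No case, the machine routing has ratio at most $2\gamma^2W$.
\end{claim}

\begin{proof}
Fix a demand with an optimal flow of cost $1$. We split the load of either routing into parts and bound their norms separately.

Pairs with a unique path contribute at most $1$. Source--sink pairs that are not job pairs contribute at most $2$: the part that the optimum also sends directly contributes at most $1$, and so does the rest, by the remark on free edges. By the same remark, job pairs contribute at most $1$ on the free edges. It remains to bound the load of the job pairs on the costly edges.

Consider the demand that the optimum sends through private or machine edges. These edges have capacities in $[\mu_0,1/\gamma]$, and each copy has $n_0$ of them. If the optimal load on them has norm $o_r$ in copy $r$, this demand totals at most $n_0o_r/\gamma$ in that copy. Either routing turns it into a load of norm at most $Bo_r$ inside copy $r$. Since $\sum_ro_r^p\le1$, this part contributes at most $B$.

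Finally, write the demand that the optimum sends on cheap paths in copy $r$ as $\mu(v)x_{v,a}$, and use the notation \eqref{eq:zy}. Its load on the question edges of the copy has norm $q_r=(\E_vz(v)^p)^{1/p}/W$, and $\sum_rq_r^p\le1$. Under the private routing, its load has norm
\begin{equation*}
\gamma\Bigl(\E_v\sum_ax_{v,a}^p\Bigr)^{1/p}\le\gamma Wq_r.
\end{equation*}
Under the machine routing, the machine $(u,b)$ has load $\mu(u)^{1/p}Y(u,b)$. In the No case, this load vector has norm at most $\gamma^2Wq_r$. The two ratios are thus at most $\gamma W+B+4$ and $\gamma^2W+B+4$, and $B+4=\gamma^2W$.
\end{proof}

\paragraph{Lower bounds.}
We call a routing \emph{cautious} if some job pair sends at least $1/4$ of its flow on its private edge.

\begin{claim}
\label{claim:lower}
A cautious routing has ratio at least $\gamma W/16$. In the Yes case, a routing that is not cautious has ratio at least $W/16$.
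\end{claim}

\begin{proof}
For a cautious routing, put one unit of demand on such a job pair. Let $(v,a)$ be its job and set $c=\mu(v)^{1-1/p}\le1$. The routing pays at least $\gamma/(4c)$, while the cheap path costs at most $2(1/(Wc)+1/W)\le4/(Wc)$.

Now let $a(\cdot),b(\cdot)$ win the game with probability $1$, and consider a routing that is not cautious. We call the jobs $(v,a(v))$ \emph{correct}.

Suppose first that in some copy, every correct job sends at most half of its flow on the cheap path. Give demand $\mu(v)$ to each correct job of this copy. The cheap paths put load of norm $1/W$ on the question edges and at most $1/W$ on the shared edges, so the optimum is at most $4/W$. The routing sends at least $1/4$ in total through machines, and it can only use the machines $(u,b(u))$. If $g_u$ is the flow through $(u,b(u))$, H\"older's inequality gives
\begin{equation*}
\frac14\le\sum_ug_u\le\Bigl(\sum_u\bigl(g_u/\mu(u)^{1-1/p}\bigr)^p\Bigr)^{1/p}.
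\end{equation*}
The right-hand side is at most the cost of the routing, so the ratio is at least $W/16$.

Otherwise, every copy has a correct job that sends more than half of its flow on the cheap path. There are $|\mathcal V|$ correct jobs, so one job $j$ does this in at least $R$ copies. Give it one unit of demand in $R$ of these copies. The routing puts load at least $R/(2W)$ on the shared edge of $j$. Using one machine in each copy costs at most $2R^{1/p}/\mu_0$. The ratio is therefore at least $\mu_0R^{1-1/p}/(4W)\ge W/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Choose a rational $\gamma<1/(128C)$. Replace each capacity $c$ by a rational number in $[c,2c]$. This changes the ratio of any routing by a factor of at most $2$. By Claims~\ref{claim:upper} and~\ref{claim:lower}, the optimal ratio is at most $4\gamma^2W$ in the No case, and it lies in $[\gamma W/32,\,4\gamma W]$ in the Yes case. The gap exceeds $C$, which proves the first statement.

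Let $\mA$ be a routing within a factor $C$ of optimal. In the No case, its ratio is at most $4C\gamma^2W<\gamma W/32$, so it is not cautious. In the Yes case, its ratio is at most $4C\gamma W<W/32$, so it is cautious. We can read from $\mA$ whether it is cautious, and this distinguishes the two cases.
\end{proof}

\subsection{Norms Given by an Oracle}

For general monotone norms, the lower bound is polynomial and unconditional. A query at $\vx$ returns $N(\vx)$ and a subgradient of $N$ at $\vx$.

\begin{theorem}
\label{thm:oracle}
For every large even $m$, there is an undirected network with $m$ edges of unit capacity that has the following property. For every randomized algorithm making at most $Q\ge2$ queries, there are a monotone norm $N$ and an oracle for it such that $\min_{\mB}\CR_N(\mB)\le2$, while with probability at least $2/3$ the output $\mA$ has $\CR_N(\mA)=\Omega(\sqrt m/\log Q)$.
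\end{theorem}

\begin{proof}
The network is a path of $t=m/2$ links, each made of two parallel edges. Select each link independently with probability $1/\sqrt t$, and let $S$ contain one uniformly random edge of each selected link. With $\tau=1+\ln(10Q)$, define
\begin{equation*}
N_0(\vx)=\max\Bigl\{\norm{\vx}_\infty,\frac{\norm{\vx}_1}{\sqrt t}\Bigr\},\qquad N_S(\vx)=\max\Bigl\{N_0(\vx),\frac{\norm{\vx_S}_1}{\tau}\Bigr\}.
\end{equation*}
The demand determines the total flow on each link. Consider the routing that uses one edge outside $S$ in each link. Its load vanishes on $S$, has the same $\ell_1$-norm as the optimal load, and has at most twice its $\ell_\infty$-norm. Its ratio for $N_S$ is thus at most $2$.

If $N_S(\vx)=N_0(\vx)$, every subgradient of $N_0$ at $\vx$ is a subgradient of $N_S$, and we let the two oracles give the same answer. For a fixed $\vx$ with $N_0(\vx)=1$, independence of the links gives
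\begin{equation*}
\E\exp(\norm{\vx_S}_1)\le\exp\Bigl(\frac{(\mathrm e-1)\norm{\vx}_1}{2\sqrt t}\Bigr)\le\mathrm e.
\end{equation*}
Hence $N_S(\vx)\ne N_0(\vx)$ has probability at most $\mathrm e^{1-\tau}=1/(10Q)$. Fix the coins of the algorithm, and let $\mA$ be its output on $N_0$. With probability at least $9/10$ over $S$, its output on $N_S$ is also $\mA$.

Put one unit of demand across each selected link. Since $\mA$ does not depend on $S$, the flow it puts on $S$ is a sum of independent $[0,1]$-valued variables, with mean $\sqrt t/2$. By Chebyshev's inequality, with probability $1-o(1)$ this flow is at least $\sqrt t/4$ and $|S|\le2\sqrt t$. The optimum is then at most $2$, and $\CR_{N_S}(\mA)\ge\sqrt t/(8\tau)$. Averaging over the coins gives a set $S$ with the required property.
\end{proof}

\begin{thebibliography}{ACFKR03}
\small
\bibitem[AC03]{AC03} D. Applegate and E. Cohen. Making intra-domain routing robust to changing and uncertain traffic demands: understanding fundamental tradeoffs. \emph{SIGCOMM}, 2003.
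\bibitem[ACFKR03]{ACFKR03} Y. Azar, E. Cohen, A. Fiat, H. Kaplan and H. R\"acke. Optimal oblivious routing in polynomial time. \emph{STOC}, 2003.
\bibitem[ALMSS98]{ALMSS98} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
\bibitem[AS98]{AS98} S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45, 1998.
\bibitem[BV11]{BV11} A. Bhaskara and A. Vijayaraghavan. Approximating matrix $p$-norms. \emph{SODA}, 2011.
\bibitem[DS14]{DS14} I. Dinur and D. Steurer. Analytical approach to parallel repetition. \emph{STOC}, 2014.
\bibitem[ER09]{ER09} M. Englert and H. R\"acke. Oblivious routing for the $L_p$-norm. \emph{FOCS}, 2009.
\bibitem[FKGS24]{FKGS24} C. Florescu, R. Kyng, M. Probst Gutenberg and S. Sachdeva. Optimal electrical oblivious routing on expanders. arXiv:2406.07252, 2024.
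\bibitem[FRT04]{FRT04} J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.} 69, 2004.
\bibitem[GHIM09]{GHIM09} M. Goemans, N. Harvey, S. Iwata and V. Mirrokni. Approximating submodular functions everywhere. \emph{SODA}, 2009.
\bibitem[GHR06]{GHR06} A. Gupta, M. Hajiaghayi and H. R\"acke. Oblivious network design. \emph{SODA}, 2006.
\bibitem[GHRS26]{GHRS26} G. Goranci, M. Henzinger, H. R\"acke and A. R. Sricharan. Single electrical routing is an optimal oblivious routing. arXiv:2612.36280, 2026.
\bibitem[GHZ21]{GHZ21} M. Ghaffari, B. Haeupler and G. Zuzic. Hop-constrained oblivious routing. \emph{STOC}, 2021.
\bibitem[GLS88]{GLS88} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[Gup01]{Gup01} A. Gupta. Steiner points in tree metrics don't (really) help. \emph{SODA}, 2001.
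\bibitem[LT71]{LT71} J. Lindenstrauss and L. Tzafriri. On the complemented subspaces problem. \emph{Israel J. Math.} 9, 1971.
\bibitem[OV25]{OV25} \'E. Objois and A. Vladu. Approximating $q\to p$ norms of non-negative matrices in nearly-linear time. arXiv:2503.19553, March 2025.
\bibitem[Pis94]{Pis94} G. Pisier. Complex interpolation and regular operators between Banach lattices. \emph{Arch. Math.} 62, 1994.
\bibitem[PS26]{PS26} M. Pirazzini and D. A. Spielman. A fast and accurate algorithm for the $p\to q$ norm of sparse non-negative matrices. arXiv:2611.09601, 2026.
\bibitem[R\"ac08]{Rac08} H. R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. \emph{STOC}, 2008.
\bibitem[Raz98]{Raz98} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
\bibitem[Ste05]{Ste05} D. Steinberg. Computation of matrix norms with applications to robust optimization. Master's thesis, Technion, 2005.
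\bibitem[Zip66]{Zip66} M. Zippin. On perfectly homogeneous bases in Banach spaces. \emph{Israel J. Math.} 4, 1966.
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:algorithm}}

\subsection{Proof of Theorem~\ref{thm:er}}
\label{app:er}

\begin{proof}
We follow \cite{ER09}. The connected components can be treated separately, so assume that the network is connected and $n\le m+1$. We use the following result of \cite{FRT04,Gup01}. Every metric on $n$ points admits a random weighted tree on the same points that never shortens a distance and stretches each distance by $O(\log n)$ in expectation.

Fix positive vectors $\vy,\vz$, and apply this result to the shortest-path metric with edge lengths $\vy_e/c_e$. Replace each tree edge by a shortest path of the network. The tree path from $s$ to $t$ becomes a walk, whose load, counted with multiplicity, we call $\vw_{st}$. Let $\mT$ have column $c_f\vw_{ab}$ for each edge $f$ with endpoints $a,b$.

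For any $s$--$t$ path $P$, the tree paths between the endpoints of its edges cover the tree path from $s$ to $t$. Hence $\vw_{st}\le\mT\vchi_P$, and $\mT$ dominates the routing obtained by removing the cycles from the walks. Moreover,
\begin{equation*}
\E\langle\vy,\mT\vz\rangle\le O(\log n)\sum_fc_f\vz_f\frac{\vy_f}{c_f}=O(\log n)\langle\vy,\vz\rangle.
\end{equation*}
After truncation, we get $\min_{\mT\in\mathcal T}\langle\vy,\mT\vz\rangle\le O(\log n)\langle\vy,\vz\rangle$. By continuity, this holds for all $\vy,\vz\ge0$.

Take $\vy=\vv^{1-1/p}$ and $\vz=\vu^{1/p}$ with $\vu,\vv\in\Delta_m$, where a zero power is $\ones$. Then $\langle\vy,\vz\rangle\le1$. The function $\langle\vy,\mT\vz\rangle$ is linear in $\mT$ and jointly concave in $(\vu,\vv)$, and its maximum over $(\vu,\vv)$ is $\norm{\mT}_{p\to p}$. The minimax theorem bounds \eqref{eq:program} by $O(\log n)$.
\end{proof}

\section{Proofs from Section~\ref{sec:characterization}}
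\label{app:characterization}

\subsection{Proof of Lemma~\ref{lem:line}}

\begin{proof}
The largest rise $\max_{i\le j}(g(j)-g(i))$ and the largest drop $\max_{i\le j}(g(i)-g(j))$ are continuous in $\theta$. The drop is zero at $\theta=0$ and the rise is zero at $\theta=1$, so they are equal for some $\theta$. Their common value is $r=\max g-\min g$.

Assume $r>0$, so that $0<\theta<1$. Some minimizer of $g$ precedes a maximizer, and some maximizer precedes a minimizer. Hence there are $i<j<k$ such that $g(i)=g(k)$ is one extreme value of $g$ and $g(j)$ is the other.

Each step of $g$ lies in $[-\theta,1-\theta]$. Going up by $r$ and down by $r$ therefore takes at least $r/(1-\theta)+r/\theta\ge4r$ steps, so $r\le L/4$.

Let $j'=i+k-j$. The intervals $[i,j]$ and $[j',k]$ have the same length, and the increments of $f$ over them differ by
\begin{equation*}
\bigl(g(j)-g(i)\bigr)+\bigl(g(j')-g(k)\bigr).
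\end{equation*}
The first term has absolute value $r$. The second is zero or has the same sign, because $g(k)=g(i)$ is an extreme value. Thus $r\le\omega$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flat}}

\begin{proof}
We may assume $\vx_1\ge\dots\ge\vx_m\ge\vx_{m+1}:=0$. For $p=\infty$, we have $\alpha\vx_1\le N(\vx)\le\beta\vx_1$ directly. For $p<\infty$, monotonicity gives $\alpha k^{1/p}\vx_k\le N(\vx)$ for each $k$. Summing the resulting bounds on $\vx_k^p$ proves the first inequality. For the second, write $\vx=\sum_k(\vx_k-\vx_{k+1})\ones_{\{1,\dots,k\}}$. Summation by parts and H\"older's inequality give
\begin{equation*}
N(\vx)\le\beta\sum_k\vx_k\bigl(k^{1/p}-(k-1)^{1/p}\bigr)\le\beta\sum_k\vx_kk^{1/p-1}\le\beta H_m^{1-1/p}\norm{\vx}_p.\qedhere
\end{equation*}
\end{proof}

\section{Proofs from Section~\ref{sec:hardness}}

\subsection{Proof of Lemma~\ref{lem:game}}
\label{app:game}

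\begin{proof}
Norms of functions are taken with respect to the marginals of $\mu$. By the PCP theorem \cite{AS98,ALMSS98}, for some $\delta>0$ it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates a $\delta$ fraction of the clauses.

Fix rational constants $\eta,\sigma\in(0,1)$. In the basic game, $v$ is a uniform clause, and its answers are the assignments that satisfy it. With probability $\eta$, the question $u$ is a uniform variable of $v$, and $\pi_{vu}$ returns its value. Otherwise, $u$ is a dummy question with one answer. This game has value $1$ in the first case and at most $1-\eta\delta/3$ in the second. Its answer sets have bounded size. By the parallel repetition theorem \cite{Raz98}, there is a constant $k$ for which the $k$-fold product game has value $1$ or at most $\sigma$, respectively. We output this product game. Its size and $1/\mu_0$ are polynomial in the size of the formula.

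Let $(\mathsf Sz)(u)=\E[z(v)\mid u]$, which is a contraction in every $L_p$. In the basic game, $\mathsf Sz-\E z$ vanishes at the dummy question, so Jensen's inequality gives $\norm{\mathsf S-\E}_{2\to2}\le\sqrt\eta$. Singular values multiply under tensor products, so the same bound holds in the product game. The operator $\mathsf S-\E$ has norm at most $2$ on $L_1$ and on $L_\infty$. By the Riesz--Thorin theorem,
\begin{equation*}
\norm{\mathsf S-\E}_{p\to p}\le\lambda:=2\eta^{\min\{1/p,\,1-1/p\}}.
\end{equation*}

Assume that the value is at most $\sigma$, and take weights $x_{v,a}\ge0$ with $\norm{z}_p=1$. Set $Y^*(u)=\max_bY(u,b)$. Since $\sum_bY(u,b)=(\mathsf Sz)(u)$, H\"older's inequality gives
\begin{equation}
\label{eq:holder}
\E_u\sum_bY(u,b)^p\le\E\bigl[(Y^*)^{p-1}\,\mathsf Sz\bigr]\le\norm{Y^*}_p^{p-1}.
\end{equation}
Fix $\tau>0$, and call $v$ heavy if $z(v)>\tau$. Let $z_{\mathrm h}$ be the restriction of $z$ to the heavy questions. Define $Y^*_{\mathrm l}$ as $Y^*$, after setting the weights of the heavy questions to zero. Then $Y^*\le Y^*_{\mathrm l}+\mathsf Sz_{\mathrm h}$, and
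\begin{equation*}
\norm{\mathsf Sz_{\mathrm h}}_p\le\E z_{\mathrm h}+\lambda\le\tau^{1-p}+\lambda.
\end{equation*}

To bound $Y^*_{\mathrm l}$, let each question $v$ that is not heavy give the answer $a$ with probability at least $x_{v,a}/\tau$. Let each $u$ give an answer that attains $Y^*_{\mathrm l}(u)$. This strategy wins with probability at least $\E Y^*_{\mathrm l}/\tau$, so $\E Y^*_{\mathrm l}\le\tau\sigma$. Since $Y^*_{\mathrm l}\le\tau$, we get $\norm{Y^*_{\mathrm l}}_p\le\tau\sigma^{1/p}$.

Therefore \eqref{eq:holder} is at most $(\tau^{1-p}+\lambda+\tau\sigma^{1/p})^{p-1}$. This is at most $\gamma^{2p}$ if we first choose $\tau$ large, and then $\eta$ and $\sigma$ small.
\end{proof}

\end{document}
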